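\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zm}{Z_{\mathrm{mot}}}
\newcommand{\Zt}{Z_{\mathrm{top}}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1.}\ }
\newcommand{\aside}[1]{\par\bigskip\noindent\textsl{#1.}\ }

\begin{document}
\title{\textbf{On a normal form for truncation morphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cobo and Segers described the fibres of the truncation maps between jet spaces in terms of the invariant factors of the Jacobian matrix. We give a short self-contained proof of their description, which yields locally trivial instead of piecewise trivial fibrations. We deduce their lower bound for the poles of the motivic zeta function of an ideal with a given number of generators. Their second bound, in terms of the dimension of a reduced scheme, is false. We give a counterexample and prove a corrected bound.
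\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$, of any characteristic. For a scheme $X$ of finite type over $k$, let $\cL_n(X)$ be the set of $n$-jets on $X$, that is, of its points with values in $k[[t]]/(t^{n+1})$. For finite $n$, this set and its locally closed subsets are regarded as reduced varieties. We also allow $n=\infty$, with $t^\infty=0$, so that $\cL_\infty(X)$ is the set of arcs on $X$. The truncation maps are denoted by $\pi^n_l:\cL_n(X)\to\cL_l(X)$.

Two basic results describe these maps when $X$ has pure dimension $d$. Both are stated on the locus where the Jacobian ideal has a fixed order $e$. Denef and Loeser \cite{DL} proved that the truncations of arcs form piecewise trivial fibrations, with fibre $\Af^{(n-l)d}$ between the levels $n>l\geq e$ (see also \cite{Lo,EM}). Ein and Musta\c t\u a \cite{EM} treated all $n$-jets, for $X$ reduced or a local complete intersection, and found the fibre $\Af^{(n-l)d+e}$ when $l+e\leq n\leq 2l$.

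Cobo and Segers \cite{CS} sharpened both results. Let $X\subset\Af^N$ be given by $m$ equations and put $r=N-d$. They write $e=e_1+\cdots+e_r$, where $t^{e_1},\ldots,t^{e_r}$ are the first invariant factors of the Jacobian matrix, and they fix all the $e_i$. Their structure theorem \cite[Propositions 1, 2, 5, 7]{CS} says that truncation to any level $l\geq e_r$ is then a fibration in affine spaces of explicit dimension. This holds for truncated arcs, and it holds for $n$-jets if $m=r$ and $n\geq 2e_r$, or if $X$ is reduced and $n\geq\max\{2e_r,e\}$. In the last two cases, every such $n$-jet agrees with an arc up to level $n-e_r$. The fibrations are locally trivial if $m=r$, and piecewise trivial otherwise.

We reprove all of this in Theorem 3, with local triviality in every case. The proof in \cite{CS} solves the equations level by level in three separate situations. It then compares $X$ with auxiliary complete intersections, in one way for arcs and in another for jets, where a lemma from \cite{EM} is needed. The present proof has two steps and treats all cases together. One change of variables makes $r$ of the equations linear at all levels (Proposition 1). A trace computation (Lemma A) shows that the other equations then hold identically.

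Two applications are stated in \cite{CS}, both extending the work of Segers, Van Proeyen and Veys \cite{SVV} on hypersurfaces. Let $\LL$ be the class of $\Af^1$ in the Grothendieck ring of varieties. The assertion is that $[\cL_n(X)]$ is a multiple of $\LL^{\lceil\kappa n\rceil}$ and that, over $\mathbb{C}$, the motivic and topological zeta functions have no pole less than $-N+\kappa$. In the first application $m<N$ and $\kappa=(N-m+1)/2$. We prove it in full in Theorems 4 and 5.

In the second application $X$ is reduced, $d\geq1$ and $\kappa=(d+1)/2$. We do not prove it as stated, because \emph{Theorems 8, 9(b) and 10(b) of \cite{CS} are false}. Theorem 6 gives a union of coordinate subspaces of dimension $54$ in $\Af^{98}$ for which all three fail. The error lies in \cite[Proposition 6(a)]{CS} and does not affect the structure theorem. We prove the assertion with $\kappa=\min\{(d+1)/2,\,N/(N-d)\}$ instead. The value $(d+1)/2$ therefore remains valid for reduced curves, in codimension at most two, and for $N\leq6$. By the first application it is also valid for local complete intersections.

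Several ingredients come from earlier work. The invariants $e_i$ and the ranges for $n$ and $l$ are those of \cite{CS}. The change of variables is the one behind the lemmas of Hensel and Tougeron. Bruschek and Hauser \cite{BH} already used linearization to trivialize all levels of the Denef--Loeser fibration at once, in characteristic zero. Lemma A is a variant of the fact, used in \cite{EM}, that the Jacobian ideal of a complete intersection $X\cup X'$ lies in $I_X+I_{X'}$. Its proof adapts a classical computation with differents, going back to Tate \cite[Appendix]{MR}. The passage from divisibility to poles follows the idea of \cite{SVV}. Sections 2 and 3 use no result of these papers without proof.

\section{Results in terms of the equations}

Let $X\subset\Af^N$ be the closed subscheme with ideal $I_X=(f_1,\ldots,f_m)$. Write $f$ for the column of the $f_i$ and $J$ for its Jacobian matrix. For $a\in k[[t]]^N$, the quotient of $k[[t]]^N$ by the rows of $J(a)$ is isomorphic to
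\[
\bigoplus_{i=1}^N k[[t]]/(t^{e_i(a)}),\qquad 0\leq e_1(a)\leq\cdots\leq e_N(a)\leq\infty .
\]
The sum $e_1(a)+\cdots+e_i(a)$ is the least order of an $i\times i$ minor of $J(a)$. The number $\min\{e_i(a),l+1\}$ depends only on $a$ modulo $t^{l+1}$. We identify an $l$-jet with its polynomial representative of degree at most $l$.

Fix $1\leq r\leq N$ and integers $0\leq e_1\leq\cdots\leq e_r$, and put
\[
\ee=(e_1,\ldots,e_r),\qquad e=e_1+\cdots+e_r,\qquad \ep=e_r,\qquad d=N-r.
\]
For $n\geq\ep$, an $n$-jet $\theta$ of $\Af^N$ has \emph{type} $\ee$ if $e_i(\theta)=e_i$ for all $i\leq r$. This is a locally closed condition on $\pi^n_\ep(\theta)$. Let $\cL^\ee_n(X)$ be the set of $n$-jets of type $\ee$ on $X$.

\head{Proposition 1} The set $V=\pi^{2\ep}_\ep(\cL^\ee_{2\ep}(X))$ is locally closed. Every point of $V$ has an open neighbourhood $U=\operatorname{Spec}A$ in $V$ for which, after renumbering the $f_i$, there is a vector $\Phi\in A[w_1,\ldots,w_N][[t]]^N$ with the following properties. We write $\Phi_a$ for its value at $a\in U$.

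(a) For $\ep\leq n\leq\infty$, the map $(a,w)\mapsto\Phi_a(w)$ induces a bijection over $U$ from $U\times(k[[t]]/(t^{n-\ep}))^N$ to the set of $n$-jets of $\Af^N$ lying over $U$. For finite $n$ it is an isomorphism.

(b) Put $\varphi=\Phi(0,\ldots,0,w_{r+1},\ldots,w_N)$. Then $f_1(\varphi)=\cdots=f_r(\varphi)=0$, and we have an equality of ideals
\[
\bigl(f_1(\Phi),\ldots,f_m(\Phi)\bigr)=\bigl(t^{\ep+1+e_1}w_1,\ldots,t^{\ep+1+e_r}w_r,\ f_{r+1}(\varphi),\ldots,f_m(\varphi)\bigr).
\]

(c) Along every arc of $\Af^N$ lying over $U$, the least order of an $r\times r$ minor of the first $r$ rows of $J$ is $e$.

\head{Proof} Let $\Sigma$ be the variety of $\ep$-jets of $\Af^N$ of type $\ee$. Let $a$ vary in an affine neighbourhood in $\Sigma$ of a given point. As $\Sigma$ is reduced, all entries of $J(a)$ are divisible by $t^{e_1}$. After shrinking the neighbourhood, one entry is $t^{e_1}$ times a unit. Use it as a pivot to clear its row and column, and repeat. After $r$ steps and a renumbering of the $f_i$, we have
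\[
PJ(a)Q=\begin{pmatrix}\operatorname{diag}(t^{e_1},\ldots,t^{e_r})&0\\0&t^{\ep}C\end{pmatrix}.
\]
Here $P$, $Q$, $C$ are matrices of power series in $t$ with coefficients regular in $a$. The matrices $P$ and $Q$ are invertible, and $P$ is lower triangular. So the first $r$ rows of $J(a)$ have invariant factors $t^{e_1},\ldots,t^{e_r}$, which gives (c).

Introduce variables $z=(z_1,\ldots,z_N)$ and put $F=Pf(a+t^{\ep+1}Qz)$. By Taylor's formula,
\[
F\equiv Pf(a)+t^{\ep+1}PJ(a)Qz\pmod{t^{2\ep+2}}.
\]
Hence $F\equiv0$ is solvable modulo $t^{2\ep+1}$ if and only if the $i$-th entry of $Pf(a)$ is divisible by $t^{\ep+1+e_i}$ for $i\leq r$, and by $t^{2\ep+1}$ for $i>r$. This shows that $V$ is closed in $\Sigma$.

Let $U=\operatorname{Spec}A$ be the part of $V$ in our neighbourhood. In $A[z][[t]]$ we now have
\[
F_i=t^{\ep+1+e_i}w_i\quad(i\leq r),\qquad F_i\equiv0\bmod t^{2\ep+1}\quad(i>r),
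\]
where $w_i\equiv z_i+c_i$ modulo $t$ for some $c_i\in A$. Put $w_i=z_i$ for $r<i\leq N$. The substitution $z\mapsto w$ is a translation modulo $t$, so it is invertible by $t$-adic completeness, and $A[z][[t]]=A[w][[t]]$. Let $\Phi$ be $a+t^{\ep+1}Qz$, expressed in the variables $w$. Then (a) holds, because it clearly holds in the variables $z$.

For $i>r$, setting $w_1=\cdots=w_r=0$ changes $F_i$ by an element of
\[
t^{2\ep+1}(w_1,\ldots,w_r)\subset(F_1,\ldots,F_r).
\]
So the entries of $F=Pf(\Phi)$ generate the same ideal as $F_1,\ldots,F_r$ together with the entries of $Pf(\varphi)$. The first $r$ entries of $Pf(\varphi)$ are zero. Since $P$ is invertible and lower triangular, (b) follows. $\qquad\Box$

\bigskip

The next statement is the usual linearization in the upper half of the levels; compare \cite[Proposition 3]{CS}. It is needed only for the applications.

\head{Proposition 2} Let $n$ be finite, put $g=\lceil n/2\rceil$, and let $n-g\leq l\leq n$. Given integers $c_1,\ldots,c_N$, let $W$ be the set of $\theta\in\cL_n(X)$ with $\min\{e_i(\theta),g\}=c_i$ for all $i$. Then $\pi^n_l(W)$ is locally closed, and $W\to\pi^n_l(W)$ is a locally trivial fibration in affine spaces of dimension $\sum_i\min\{c_i,n-l\}$.

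\head{Proof} Since $g\leq l+1$, the conditions on the $e_i$ are locally closed conditions on the $l$-jet $a$ of $\theta$. Since $2l+2\geq n+1$, the $n$-jet $a+t^{l+1}z$ lies on $X$ if and only if
\[
f(a)+t^{l+1}J(a)z\equiv0\pmod{t^{n+1}}.
\]
This is a system of linear equations over $k$ for $z\in(k[[t]]/(t^{n-l}))^N$, with coefficients regular in $a$. Its homogeneous part has a kernel of constant dimension $\sum_i\min\{c_i,n-l\}$. Solvability is therefore a closed condition, and Cramer's rule gives local trivializations. $\qquad\Box$

\section{Results in terms of the dimension}

We keep the notation of Section 2. In Lemma A and Theorem 3 we assume that every irreducible component of $X$ has dimension at least $d=N-r$. This is automatic if $m=r$.

\head{Lemma A} Let $Z$ be an irreducible component of the set $\{f_1=\cdots=f_r=0\}$. Let $\gamma$ be an arc on $Z$ along which the least order of an $r\times r$ minor of the first $r$ rows of $J$ is $e<\infty$. If $Z\not\subset X$, then there is a polynomial $h\in\sqrt{I_X}$ with $\ord h(\gamma)=e$.

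\head{Proof} Some $r\times r$ minor is nonzero on $Z$, so $\dim Z=d$. Choose general linear coordinates $u_1,\ldots,u_r,y_1,\ldots,y_d$ on $\Af^N$. Then the coordinate ring $B$ of $Z$ is finite over $k[y]$, by Noether normalization, and $\Delta=\det(\partial f_i/\partial u_j)_{i,j\leq r}$ has order $e$ along $\gamma$. As $\Delta\neq0$ in $B$, the fraction field $K$ of $B$ is separable over $k(y)$.

We view polynomials on $\Af^N$ as polynomials in $u$ over $k[y]$. Let $\xi\in B^r$ be the image of $u$. Because $f_1,\ldots,f_r$ vanish at $\xi$, there is an $r\times r$ matrix $H$ over $B[u]$ with
\begin{equation}\label{H}
(f_1,\ldots,f_r)^{\mathsf T}=H(u)\,(u-\xi).
\end{equation}
Differentiating gives $\det H(\xi)=\Delta(\xi)$. The trace of $K/k(y)$ maps $B$ into the normal ring $k[y]$. Applied to coefficients, it gives a $k[y,u]$-linear map $\operatorname{Tr}:B[u]\to k[y,u]$. Put
\[
h=\operatorname{Tr}(\det H)=\sum_\sigma\det H^\sigma,
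\]
where $\sigma$ runs over the $k(y)$-embeddings of $K$ in $\overline K$.

If $\sigma\neq\mathrm{id}$, then $\sigma\xi\neq\xi$. Applying $\sigma$ to (\ref{H}) and putting $u=\xi$ gives $H^\sigma(\xi)(\xi-\sigma\xi)=0$, so $\det H^\sigma(\xi)=0$. Thus $h(\xi)=\Delta(\xi)$. This means that $h=\Delta$ on $Z$, and so $\ord h(\gamma)=e$.

Every $p\in I_Z$ lies in the ideal of $B[u]$ generated by the $u_i-\xi_i$. By (\ref{H}) and Cramer's rule, $p\det H\in(f_1,\ldots,f_r)B[u]$. Taking traces, we get $ph\in(f_1,\ldots,f_r)$. Hence $h$ vanishes on $X\setminus Z$. This set is dense in $X$, because $\dim(X\cap Z)<d$. $\qquad\Box$

\head{Theorem 3} Let $2e_r\leq n\leq\infty$. Suppose that $n=\infty$, or that $m=r$, or that $X$ is reduced and $n\geq e$. For finite $l$ with $e_r\leq l\leq n$, put $S_l=\pi^n_l(\cL^\ee_n(X))$.

(a) The sets $S_l$ are locally closed. There is an open cover of $S_{e_r}$ over whose members all truncation maps $S_{l'}\to S_l$ are trivial fibrations in affine spaces.

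(b) If $n=\infty$, the fibre of $S_{l'}\to S_l$ has dimension $(l'-l)d$. If $n<\infty$, the fibre of $\cL^\ee_n(X)=S_n\to S_l$ has dimension
\[
(n-l)d+\sum_{i=1}^r\min\{e_i,n-l\},
\]
which is $(n-l)d+e$ when $l\leq n-e_r$.

(c) If $l\leq n-e_r$, then $S_l=\pi^\infty_l(\cL^\ee_\infty(X))$.

\head{Proof} Since $n\geq2\ep$, we have $S_\ep\subset V$. So we may work over one of the sets $U$ of Proposition 1. Let $S\subset U$ be the closed set of those $a$ for which $f(\varphi_a)=0$ identically in $w$. It does not depend on $n$.

We claim that $a\in S$ whenever some $\theta\in\cL_n(X)$ lies over $a\in U$. If $m=r$, then $S=U$. Otherwise, choose $w\in k[[t]]^N$ with $\theta\equiv\Phi_a(w)$ modulo $t^{n+1}$, and consider the arc $\gamma=\varphi_a(w)$. Proposition 1(b) gives
\begin{equation}\label{near}
f(\gamma)\equiv0\pmod{t^{n+1}}.
\end{equation}
The ring $k[w_{r+1},\ldots,w_N][[t]]$ is a domain, so the polynomials which vanish identically on $\varphi_a$ form a prime ideal. It contains $f_1,\ldots,f_r$, and hence contains $I_Z$ for some component $Z$ of their zero set. In particular $\gamma$ is an arc on $Z$.

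Suppose that $Z\not\subset X$. By Proposition 1(c) and Lemma A, some $h\in\sqrt{I_X}$ has order $e$ along $\gamma$. But (\ref{near}) gives $h(\gamma)=0$ if $n=\infty$, and $\ord h(\gamma)>n\geq e$ if $X$ is reduced. So $Z\subset X$, and the claim follows.

By the claim and Proposition 1(a,b), the part of $\cL^\ee_n(X)$ over $U$ is identified with
\[
S\times\bigl\{w\in(k[[t]]/(t^{n-\ep}))^N \bigm| t^{e_i}w_i=0\text{ for }i\leq r\bigr\}.
\]
Truncation to level $l$ becomes reduction of $w$ modulo $t^{l-\ep}$, a linear map on the second factor. This proves (a). The last $d$ entries of $w$ are free. For $i\leq r$, the entry $w_i$ is zero if $n=\infty$, while for finite $n$ its last $e_i$ coefficients are free and the others are zero. This gives (b) and (c). $\qquad\Box$

\aside{Remark} In \cite{CS}, the strata of jets are defined with the extra condition $e_{r+1}(\theta)\geq\lceil n/2\rceil$ when $r<N$. It is automatic here. Indeed, $J$ has rank at most $r$ along arcs on $X$, so (c) gives $e_{r+1}(\theta)>n-e_r$.

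The comparison statements of \cite{CS} also follow. Let $M\supset X$ be defined by $r$ equations, and take a point of $S_l$ which has type $\ee$ for $M$ too. At each level, the fibre over this point for $X$ is closed in the fibre for $M$. Both are affine spaces of the same dimension, so they are equal.

\head{Theorem 4} Let $Y$ be a nonsingular irreducible variety of dimension $\delta$, and let $X\neq Y$ be a closed subscheme. Then $[\cL_n(X)]$ is a multiple of $\LL^{\lceil\kappa n\rceil}$ in $K_0(\mathrm{Var}_k)$, for all $n\geq0$, in each of the following cases.

(a) $X$ is locally defined by $m<\delta$ equations, and $\kappa=(\delta-m+1)/2$.

(b) $X$ is reduced of pure dimension $d\geq1$, and $\kappa=\min\{(d+1)/2,\,\delta/(\delta-d)\}$.

\head{Proof} In case (a), put $d=\delta-m$. We will partition $\cL_n(X)$ into finitely many pieces, on each of which some truncation map is a locally trivial fibration in affine spaces of dimension at least $\kappa n$. Such a partition can be restricted over any locally closed subset of $X$, so the problem is local. We may thus assume that $Y\subset\Af^N$ is defined by $N-\delta$ equations with independent differentials. Then $e_1=\cdots=e_{N-\delta}=0$ for every jet on $X$. In case (a) we may also assume that $X$ is defined in $\Af^N$ by $N-d$ equations.

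Put $r=N-d$ and $g=\lceil n/2\rceil$. Partition $\cL_n(X)$ according to the numbers $\min\{e_i,g\}$ for $i\leq r$. There are three kinds of pieces.

If $e_r\geq g$, we subdivide and apply Proposition 2 with $l=n-g$. The fibres have dimension at least $(d+1)g\geq(d+1)n/2$.

If $e_r<g$, and either we are in case (a) or $e\leq n$, we apply Theorem 3 with $l=e_r$. As $e_r\leq n/2$, the fibres have dimension
\[
(n-e_r)d+e\geq nd-(d-1)e_r\geq(d+1)n/2.
\]

If $e_r<g$ and $e>n$ in case (b), we subdivide and apply Proposition 2 again. At most $\delta-d$ of $e_1,\ldots,e_r$ are nonzero, so $e_r\geq e/(\delta-d)$. The fibres have dimension at least $e+de_r>n\delta/(\delta-d)$. $\qquad\Box$

\aside{Remark} In case (b) we have $\kappa=(d+1)/2$ exactly when $(d-1)(\delta-d-2)\leq2$. We do not claim that $\kappa$ is optimal outside this range.

\section{The smallest pole of the zeta functions}

In this section $k=\mathbb{C}$, and $X\subset Y$ is a proper closed subscheme of a nonsingular irreducible variety of dimension $\delta$. We use the coefficient ring $R$ of \cite{SVV,CS}. Let $R'$ be the image of $K_0(\mathrm{Var}_{\mathbb{C}})$ in its localization at $\LL$. Then $R$ is the quotient of $R'$ by the ideal of those $\alpha$ such that, for every $i$, some nonzero integer multiple of $\alpha$ lies in $\LL^iR'$. It is immediate from this definition that $\LL$ is not a zero divisor in $R$ and that $\bigcap_i\LL^iR=0$. The virtual Poincar\'e polynomial induces a ring homomorphism $R\to\mathbb{Z}[u]$. It sends $\LL$ to $u^2$ and gives the Euler characteristic $\chi$ at $u=1$.

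Let $\mathcal{X}_n\subset\cL_n(Y)$ be the set of jets along which the ideal of $X$ has order exactly $n$. The motivic zeta function is $\Zm(T)=\sum_n[\mathcal{X}_n]T^n\in R[[T]]$. Take a principalization of the ideal of $X$, with total transform $\sum N_jE_j$ and relative canonical divisor $\sum(\nu_j-1)E_j$. For a set $\Lambda$ of indices, let $E_\Lambda^\circ$ be the set of points lying on exactly the $E_j$ with $j\in\Lambda$. The formula of Denef and Loeser (\cite{DL1}; see \cite{VZ} for ideals) reads
\begin{equation}\label{res}
\Zm(T)=\sum_\Lambda[E_\Lambda^\circ]\prod_{j\in\Lambda}\frac{(\LL-1)\LL^{\delta N_j-\nu_j}T^{N_j}}{1-\LL^{\delta N_j-\nu_j}T^{N_j}}.
\end{equation}
The topological zeta function is $\Zt(s)=\sum_\Lambda\chi(E_\Lambda^\circ)\prod_{j\in\Lambda}(\nu_j+sN_j)^{-1}$. It does not depend on the principalization.

\head{Theorem 5} Let $X$ and $\kappa$ be as in either case of Theorem 4. Then
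\begin{equation}\label{poly}
\Zm(T)\prod_{j:\ \nu_j/N_j\leq\delta-\kappa}\bigl(1-\LL^{\delta N_j-\nu_j}T^{N_j}\bigr)\ \in\ R[T],
\end{equation}
and $\Zt(s)$ has no pole less than $-\delta+\kappa$.

\head{Proof} Call a series $H=\sum h_nT^n$ over $R[\LL^{-1}]$ \emph{admissible} if there is an integer $c$ with $h_n\in\LL^{\lceil\kappa n\rceil-c}R$ for all $n$. For $n\geq1$ we have $[\mathcal{X}_n]=\LL^\delta[\cL_{n-1}(X)]-[\cL_n(X)]$. So $\Zm$ is admissible by Theorem 4, and so is its product with any polynomial.

Suppose that $H$ is admissible and that $(1-\LL^aT^b)H$ is a polynomial, where $b\geq1$ and $a<\kappa b$. For large $n$ and all $i\geq0$ we then have
\[
h_n=\LL^{-ia}h_{n+ib}\in\LL^{\lceil\kappa(n+ib)\rceil-ia-c}R.
\]
The exponent tends to infinity with $i$, so $h_n=0$, and $H$ is a polynomial. Now multiply $\Zm$ by all the denominators in (\ref{res}), and remove those with $\nu_j/N_j>\delta-\kappa$ one at a time. This proves (\ref{poly}).

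Apply the virtual Poincar\'e polynomial, and substitute $u=\exp(\tau/2)$ and $T=\exp(-(\delta+s)\tau)$ with $s>0$. By (\ref{res}), $\Zm$ tends to $\Zt(s)$ as $\tau\to0$. The polynomial (\ref{poly}) becomes a power series in $\tau$ whose coefficients are polynomials in $s$. If the product in (\ref{poly}) has $p$ factors, the coefficient of $\tau^p$ is $\Zt(s)\prod(\nu_j+sN_j)$, with the product over the same $j$. So this is a polynomial in $s$. $\qquad\Box$

\bigskip

In case (a) the bound is attained by the ideal $(x_1,\ldots,x_{m-1},x_m^2+\cdots+x_\delta^2)$, as computed at the end of \cite{CS}. We now show that $\kappa$ cannot be replaced by $(d+1)/2$ in case (b).

\aside{Example} Let $q\geq3$ and $M=2q+2$. Take coordinates $x_i$ and $y_{ij}$, with $1\leq i\leq M$ and $1\leq j\leq q$, on $Y=\Af^\delta$. Let $X_q$ be the reduced union of the subspaces
\[
\{x_i=0\text{ for }i\notin\Gamma,\quad y_{ij}=0\text{ for }i\in\Gamma\text{ and all }j\},
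\]
where $\Gamma$ runs over the subsets of $\{1,\ldots,M\}$ with $q$ elements. Then $\delta=2(q+1)^2$, and $X_q$ has pure dimension $d=q^2+3q$. Its ideal is generated by the monomials $x_iy_{ij}$, the products of $q+1$ distinct $x_i$, and the products of $q+3$ variables $y_{ij}$ with distinct first indices.

Give $x_i$ the order $a_i$, and let $b_i$ be the least of the orders given to $y_{i1},\ldots,y_{iq}$. All generators have order at least $v$ if and only if
\begin{enumerate}
\item[(i)] $a_i+b_i\geq v$ for every $i$,
\item[(ii)] any $q+1$ of the $a_i$ have sum at least $v$, and
\item[(iii)] any $q+3$ of the $b_i$ have sum at least $v$.
\end{enumerate}
For real numbers $a_i$ satisfying (ii), averaging gives
\begin{equation}\label{av}
a_1+\cdots+a_M\geq2v,\quad\text{with equality only if all }a_i=v/(q+1).
\end{equation}

We will use Brion's formula (\cite{Br}; see \cite[Chapters 6 and 8]{Ba}) in the following form. Let $\Pi$ be a full-dimensional rational polyhedron containing no line. For a vertex $p$, let $K_p$ be the cone generated by $\Pi-p$. The integral $\int_{K_p}\exp(-\ell)$ extends to a rational function $I_p(\ell)$ of the linear form $\ell$, which is regular wherever $\ell$ vanishes on no edge of $K_p$. If $\int_\Pi\exp(-\ell)$ converges and all $I_p$ are regular at $\ell$, then
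\[
\int_\Pi\exp(-\ell)=\sum_p\exp(-\ell(p))\,I_p(\ell).
\]

\head{Theorem 6} (a) The class $[\cL_q(X_q)]$ is a polynomial in $\LL$ whose lowest term is $\LL^{M(2q-1)}$.

(b) The topological zeta function of $X_q$ has a pole at $-\delta+4q$.

\head{Proof} (a) Partition the $q$-jets of $Y$ according to the orders $a_i,b_i\in\{0,\ldots,q+1\}$, where zero has order $q+1$. The class of each piece is a polynomial in $\LL$. The set $\cL_q(X_q)$ is given by (i)--(iii) with $v=q+1$.

First impose only (i) and (ii), and fix the $a_i$. The variables with first index $i$ contribute the factor $(\LL-1)\LL^{q-a_i}\LL^{qa_i}$ if $a_i\leq q$, and $\LL^{q(q+1)}$ if $a_i=q+1$. In both cases the factor is divisible by $\LL^{q+(q-1)a_i}$. The choice $a_1=\cdots=a_M=1$ contributes $(\LL-1)^M\LL^{M(2q-1)}$. By (\ref{av}), every other choice contributes a multiple of a higher power of $\LL$.

We must now remove the pieces on which (iii) fails. On such a piece, some $q+3$ of the $b_i$ have sum at most $q$. Each of them contributes a factor $(\LL^q-1)\LL^{q(q-b_i)}$, so the class of the piece is divisible by $\LL^{q^2(q+2)}$. As $q^2(q+2)>M(2q-1)$ for $q\geq3$, the lowest term is unchanged.

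(b) For a weight vector $w\in\mathbb{R}^\delta_{\geq0}$, let $|w|$ be the sum of its entries and $\omega(w)$ the least weight of a generator. Take a toric principalization. The Euler characteristic of $E_\Lambda^\circ$ is its number of torus-fixed points. So $\Zt(s)$ is the sum, over the maximal cones of the fan, of $\prod_w(|w|+s\omega(w))^{-1}$, where $w$ runs over the primitive generators of the cone. This is the usual formula for monomial ideals; compare \cite{HMY,Bo}. The cones are unimodular and $\omega$ is linear on each, so for $s>0$
\begin{equation}\label{lap}
\Zt(s)=\int_{\mathbb{R}^\delta_{\geq0}}\exp(-|w|-s\omega(w))\,dw=1-s\int_0^\infty\exp(-sv)\,G(v)\,dv,
\end{equation}
where $G(v)=\int_{\omega\geq v}\exp(-|w|)\,dw$. The minimum of $q$ independent variables with density $\exp(-b)$ has density $q\exp(-qb)$. Therefore
\[
G(v)=q^M\int_{v\Pi}\exp(-\ell),\qquad\ell=\sum_i(a_i+qb_i),
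\]
where $\Pi\subset\mathbb{R}^{2M}_{\geq0}$ is defined by (i)--(iii) with $v=1$. Apply Brion's formula to $v\Pi$ and $\ell+\tau\ell'$, with $\ell'$ general, and take the constant term at $\tau=0$. We obtain
\[
G(v)=q^M\sum_pP_p(v)\exp(-v\ell(p)),
\]
where $p$ runs over the vertices of $\Pi$. Each $P_p$ is a polynomial, equal to the constant $I_p(\ell)$ if $I_p$ is regular at $\ell$.

Let $p_0$ be the point with all $a_i=1/(q+1)$ and all $b_i=q/(q+1)$. Then $\ell(p_0)=2q^2+2=\delta-4q$. The inequalities which are equalities at $p_0$ are exactly those in (i) and (ii). In the coordinates $a_i$ and $\beta_i=a_i+b_i$ we thus have
\[
K_{p_0}=C\times\mathbb{R}^M_{\geq0},\qquad\ell=(1-q)\sum a_i+q\sum\beta_i,
\]
where $C\subset\mathbb{R}^M$ is given by (ii) with $v=0$. By (\ref{av}), $\sum a_i>0$ on $C\setminus\{0\}$. So $p_0$ is a vertex, and $I_{p_0}$ is regular at $\mu\sum a_i+q\sum\beta_i$ for all $\mu\neq0$. Its value there is
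\[
(\mu q)^{-M}\int_C\exp\Bigl(-\sum a_i\Bigr)
\]
for $\mu>0$, and hence for all $\mu\neq0$. In particular $I_{p_0}(\ell)\neq0$.

It remains to check that $\ell(p)<\ell(p_0)$ at every other vertex $p$. Every coordinate of a vertex occurs in a defining inequality which is an equality there. So all coordinates of $p$ are at most $1$. If equality holds somewhere in (iii), then $\sum b_i\leq1+(M-q-3)=q$, and $\ell(p)\leq M+q^2<2q^2+2$. If not, then for each $i$ we have $a_i+b_i=1$ or $b_i=0$, and $b_i=0$ forces $a_i=1$. So $a_i+b_i=1$ for all $i$, and (\ref{av}) gives
\[
\ell(p)=Mq-(q-1)\sum a_i<Mq-2(q-1)=2q^2+2.
\]
By (\ref{lap}), $\Zt$ has a simple pole at $-\ell(p_0)$. $\qquad\Box$

\bigskip

For $q=6$ we have $\delta=98$ and $d=54$. According to \cite[Theorem 8]{CS}, $[\cL_6(X_6)]$ would be a multiple of $\LL^{165}$. Its lowest term is $\LL^{154}$, so the virtual Poincar\'e polynomial shows that it is not. According to \cite[Theorem 10(b)]{CS}, $\Zt$ would have no pole less than $-70.5$, whereas $-74$ is a pole. The motivic statement \cite[Theorem 9(b)]{CS} implies the topological one, as in the proof of Theorem 5, so it fails too. Letting $q$ grow, we see that no lower bound of the form $-\delta+cd$, with a constant $c>0$, holds for all reduced schemes of pure dimension $d$.

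\aside{Remark} Proposition 6(a) of \cite{CS} asserts that at most $\delta-d$ of the numbers $e_i(\theta)$ of an $n$-jet are less than $\lceil n/2\rceil$. For the $6$-jet $x_i=t$, $y_{ij}=0$ on $X_6$, the equations $x_iy_{ij}$ give $e_1=\cdots=e_{84}=1$, while $\delta-d=44$. The argument in \cite{CS} finds a component of dimension less than $d$ in a scheme containing $X$. This is no contradiction, since that component need not contain a component of $X$.

{\footnotesize
\begin{thebibliography}{HMY}
\bibitem[Ba]{Ba} A. Barvinok, \emph{Integer Points in Polyhedra}, European Math. Soc., 2008.
\bibitem[Bo]{Bo} B. Bories, \emph{Zeta functions and Bernstein--Sato polynomials for ideals in dimension two}, arXiv:1012.5437.
\bibitem[Br]{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.
\bibitem[BH]{BH} C. Bruschek and H. Hauser, \emph{Arcs, cords and felts: six instances of the linearization principle}, Amer. J. Math. 132 (2010); arXiv:1006.5295.
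\bibitem[CS]{CS} H. Cobo and D. Segers, \emph{On the structure of the fibers of truncation morphisms}, arXiv:1101.0678. Numbering refers to the version dated August 11, 2012.
\bibitem[DL1]{DL1} J. Denef and F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. 7 (1998), 505--537.
\bibitem[DL2]{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999), 201--232.
\bibitem[EM]{EM} L. Ein and M. Musta\c t\u a, \emph{Jet schemes and singularities}, Proc. Sympos. Pure Math. 80, Part 2 (2009); arXiv:math/0612862.
\bibitem[HMY]{HMY} J. Howald, M. Musta\c t\u a and C. Yuen, \emph{On Igusa zeta functions of monomial ideals}, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0509243.
\bibitem[Lo]{Lo} E. Looijenga, \emph{Motivic measures}, Ast\'erisque 276 (2002), 267--297.
\bibitem[MR]{MR} B. Mazur and L. Roberts, \emph{Local Euler characteristics}, Invent. Math. 9 (1970), 201--234.
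\bibitem[SVV]{SVV} D. Segers, L. Van Proeyen and W. Veys, \emph{The motivic zeta function and its smallest poles}, J. Algebra 317 (2007); arXiv:0710.5911.
\bibitem[VZ]{VZ} W. Veys and W. A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. 360 (2008), 2205--2227.
\end{thebibliography}}
\end{document}
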